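# A short proof of the Stein effect for Fréchet means

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCormack and Hoff proved that a geodesic James–Stein estimator of $n$ Fréchet means in Hadamard spaces beats the unbiased estimator for large $n$. They assume bounds on all moments and a growth condition on the distance from the mean to the shrinkage point. We prove their theorem by comparing the estimator with a point on the same geodesic and bounding one variance. A few more lines remove the growth condition. Domination then holds for every shrinkage point once $n\ge 400\,m_4/\sigma^4$, where $m_4$ bounds the fourth moments and $\sigma^2$ is the average variance. This threshold is optimal up to the numerical constant.

## 1. Setting and results

A *Hadamard space* is a complete, uniquely geodesic metric space in which

$$
d([x,y]_t,z)^2\le(1-t)\,d(x,z)^2+t\,d(y,z)^2-t(1-t)\,d(x,y)^2 \tag{1}
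$$

for all points $x,y,z$ and all $t\in[0,1]$. Here $t\mapsto[x,y]_t$ is the geodesic from $x$ to $y$, so $d([x,y]_s,[x,y]_t)=|s-t|\,d(x,y)$.

Let $(\mathcal X_i,d_i)$, $1\le i\le n$, be Hadamard spaces. Their product is a Hadamard space under the metric

$$
d(x,y)^2=\frac1n\sum_{i=1}^n d_i(x_i,y_i)^2 .
$$

Let $X=(X_1,\dots,X_n)$ be a random point of the product with independent coordinates and finite second moment. Its *Fréchet mean* $\theta=(\theta_1,\dots,\theta_n)$ is the minimizer of $x\mapsto E\,d(X,x)^2$. The Fréchet variance $\sigma^2=E\,d(X,\theta)^2$ is assumed known and positive.

An estimator $\hat\theta$ has risk $R(\hat\theta)=E\,d(\hat\theta,\theta)^2$, so $R(X)=\sigma^2$. The *geodesic James–Stein estimator* with a fixed shrinkage point $\psi$ is

$$
\delta=[X,\psi]_w,\qquad w=\frac{\sigma^2}{\max\{\sigma^2,\ d(X,\psi)^2\}}.
$$

The main result of McCormack and Hoff is the following.

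**Theorem A** ([5, Theorem 3]). *Fix $\sigma^2>0$, positive numbers $(m_c)_{c\ge1}$, and a positive sequence $a_n\to\infty$. There is an $n^*$, depending only on these, with the following property. If $n\ge n^*$, $X$ has Fréchet variance $\sigma^2$, $E\,d_i(X_i,\theta_i)^c\le m_c$ for all $i$ and $c$, and*

$$
d(\theta,\psi)^2\le n/a_n,
$$

*then $R(\delta)<R(X)$.*

In [5], $\sigma^2$ is fixed in the definition of the family of distributions and is omitted from the notation for $n^*$. Section 4 shows that $n^*$ must depend on it.

### Previous work

For Gaussian vectors, domination in dimension at least three is due to Stein [6] and James and Stein [4]. Non-Gaussian Euclidean extensions commonly rely on versions of Stein's identity. See [1] for spherically symmetric laws and [3] for results without symmetry.

For Hadamard spaces, the only proof I know is that of [5]. It applies (1) at the random weight $w$ and splits the resulting bound into three terms. These are estimated twice, once for bounded $d(\theta,\psi)$ and once for divergent $d(\theta,\psi)$, and the two regimes are then joined. The estimates use a lemma on higher moments, several tail bounds, and an explicit tail integral for a truncated inverse moment of $d(X,\psi)^2$. The authors call the growth condition the main limitation of the theorem.

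All theorem numbers and comparisons here refer to the arXiv version of [5]. I have not been able to consult the text of the journal version.

### What is new

Section 2 gives a self-contained proof of Theorem A. It needs no division into regimes, no tail bounds, no inverse moments, and no moments beyond the fourth. Section 3 sharpens one inequality in that proof and obtains a stronger result.

**Theorem B.** *Suppose only that $E\,d_i(X_i,\theta_i)^4\le m_4$ for all $i$. Let $\psi$ be arbitrary, and put*

$$
\kappa=\frac{m_4}{\sigma^4},\qquad s=\frac{\sigma^2}{\sigma^2+d(\theta,\psi)^2}.
$$

*Then, for every $n$,*

$$
\sqrt{R(\delta)/R(X)}\ \le\ \sqrt{1-s}+10\,s\sqrt{\kappa/n}.
$$

*In particular, if $n\ge400\kappa$, then $R(\delta)<R(X)$ for every $\psi$.*

The method is to apply (1) at a *deterministic* weight, where taking expectations is immediate, and then move along the geodesic to $\delta$. The gain from shrinking and the cost of moving carry the same factor $1/E\,d(X,\psi)^2$. This is why near and distant shrinkage points can be treated together.

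Viewing James–Stein as an approximation to the best linear shrinker is classical; see [2] and [1, §2.1]. Our deterministic weight and its risk bound appear in the heuristic discussion in [5, §4.2]. Moving between two weights on one geodesic is also used in [5], to deduce their Theorem 7 from their earlier results. Here that comparison proves the main theorem itself.

## 2. Proof of Theorem A

Divide all the metrics by $\sigma$. This leaves $\theta$ and $\delta$ unchanged, makes $R(X)=1$, and replaces $m_4$ by $\kappa=m_4/\sigma^4$. Write $\|Z\|=(EZ^2)^{1/2}$ and

$$
D=d(X,\psi),\qquad \Delta=d(\theta,\psi),\qquad \rho=\|D\|.
$$

We use the standard variance inequality [7, Proposition 4.4]:

$$
\rho^2\ge1+\Delta^2. \tag{2}
$$

To prove it, note that minimality of $\theta$ and (1) give

$$
1\le E\,d([\theta,\psi]_t,X)^2\le(1-t)+t\rho^2-t(1-t)\Delta^2 .
$$

Subtract $1$, divide by $t$, and let $t\downarrow0$.

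**Step 1. Shrink by a deterministic amount.** Let $t=1/\rho^2\in(0,1]$ and $Y=[X,\psi]_t$. By (1) and (2),

$$
E\,d(Y,\theta)^2\le(1-t)+t\Delta^2-t(1-t)\rho^2
=\frac{\Delta^2}{\rho^2}
\le1-\frac1{\rho^2}
<\Big(1-\frac1{2\rho^2}\Big)^2 .
$$

**Step 2. Move from $Y$ to $\delta$.** Let $T=\max\{1,D\}$, so that $w=1/T^2$. The points $\delta$ and $Y$ lie on one geodesic of length $D\le T$. Hence

$$
d(\delta,Y)=\Big|\frac1{T^2}-\frac1{\rho^2}\Big|\,D\le\frac{F}{\rho^2},
\qquad\text{where } F=\frac{|T^2-\rho^2|}{T}.
$$

The triangle inequality, Minkowski's inequality and Step 1 give

$$
\sqrt{R(\delta)}\ \le\ \frac{\Delta}{\rho}+\frac{\|F\|}{\rho^2}\ <\ 1-\frac{\tfrac12-\|F\|}{\rho^2}. \tag{3}
$$

Since $\rho\ge1$, the number $T$ lies between $D$ and $\rho$. Also $T\ge1$, so $F\le|D^2-\rho^2|$. By (3), it therefore suffices to show that $\operatorname{Var}(D^2)\le\frac14$.

**Step 3. Bound the variance.** Put $D_i=d_i(X_i,\psi_i)$, $\Delta_i=d_i(\theta_i,\psi_i)$ and $r_i=d_i(X_i,\theta_i)$. The triangle inequality gives $|D_i-\Delta_i|\le r_i$. With Cauchy–Schwarz, this yields

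$$
(D_i^2-\Delta_i^2)^2\le(r_i^2+2r_i\Delta_i)^2\le(r_i^4+4r_i^2)(1+\Delta_i^2).
$$

The numbers $Er_i^2$ are at most $\sqrt\kappa$ and average to $1$. Thus $\kappa\ge1$ and $E(r_i^4+4r_i^2)\le5\kappa$. By independence,

$$
\operatorname{Var}(D^2)=\frac1{n^2}\sum_i\operatorname{Var}(D_i^2)
\le\frac1{n^2}\sum_iE\big[(D_i^2-\Delta_i^2)^2\big]
\le\frac{5\kappa(1+\Delta^2)}{n}. \tag{4}
$$

In the rescaled metric, the growth condition reads $\Delta^2\le n/(\sigma^2a_n)$. So

$$
\operatorname{Var}(D^2)\le5\kappa\Big(\frac1n+\frac1{\sigma^2a_n}\Big).
$$

This is at most $\frac14$ for all $n$ beyond a threshold depending only on $m_4$, $\sigma^2$ and $(a_n)$. ∎

## 3. Removing the growth condition

The bound $F\le|D^2-\rho^2|$ discards the denominator $T$. We now keep it, using the fact that $T$ can be much smaller than $\rho$ only when $X$ is far from $\theta$.

**Proof of Theorem B.** Keep the normalization and notation of Section 2. Inequalities (2), (3) and (4) used only the fourth-moment bound.

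Let $r=d(X,\theta)$. Then $|D-\Delta|\le r$, and hence $|\rho-\Delta|\le\|r\|=1$. Therefore

$$
|D-\rho|\le r+1,\qquad\text{and so}\qquad \rho\le T+r+1\le(r+2)\,T .
$$

Using these two bounds and $|T-\rho|\le|D-\rho|$, we get

$$
\begin{aligned}
F=\Big(1+\frac\rho T\Big)|T-\rho|
&\le(r+3)\,|D-\rho|\\
&\le4\,|D-\rho|+|r-1|\,(r+1)\\
&\le\frac4\rho\,|D^2-\rho^2|+|r^2-1| .
\end{aligned}
$$

By (4) and (2), $\|D^2-\rho^2\|\le\rho\sqrt{5\kappa/n}$. By independence, $\|r^2-1\|^2=n^{-2}\sum_i\operatorname{Var}(r_i^2)\le\kappa/n$. Hence

$$
\|F\|\le(4\sqrt5+1)\sqrt{\kappa/n}\le10\sqrt{\kappa/n}. \tag{5}
$$

By (2), $1/\rho^2\le s$ and $\Delta/\rho\le\sqrt{1-s}$. Substituting these bounds and (5) into the first inequality of (3) proves the risk bound. If $n\ge400\kappa$, that bound is at most $\sqrt{1-s}+s/2$, which is less than $1$ because $0<s\le1$. ∎

Independence was used only to add variances, so pairwise independence suffices in both theorems.

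## 4. The threshold has the right order

**Proposition C.** *For every $n\ge1$ and $\kappa\ge3n$, there is an example with $m_4/\sigma^4=\kappa$ in which $R(\delta)>R(X)$.*

**Proof.** Let $p=1/\kappa$, and let each $\mathcal X_i$ be the Euclidean square $[-1,1]^2$. Take $\psi_i=(\sqrt p,0)$ and $X_i=(0,\xi_i)$. Here the $\xi_i$ are independent, equal $1$ or $-1$ with probability $p/2$ each, and equal $0$ otherwise. Then $\theta=0$, $\sigma^2=p$, and each fourth moment equals $m_4=p$.

After rescaling as in Section 2, we have $\Delta=1$ and $Er^2=1$. Since $X$ and $\psi$ are orthogonal, $D^2=1+r^2$ and $w=1/(1+r^2)$. Thus

$$
d(\delta,\theta)^2=(1-w)^2r^2+w^2=r^2-2+\frac3{1+r^2}.
$$

Taking expectations,

$$
R(\delta)=3\,E\frac1{1+r^2}-1>3\,P(r=0)-1\ge2-3np\ge1=R(X).\qquad∎
$$

So the constant $400$ in Theorem B cannot be replaced by $1/3$.

In this example, before rescaling, all the moments $E\,d_i(X_i,\theta_i)^c$ and the distance $d(\theta,\psi)$ are at most $1$, whatever $n$ is. Hence the threshold in Theorem A must depend on $\sigma^2$, even for spaces of bounded diameter.

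## 5. Further consequences

Several other results of [5] follow directly. Throughout this section, $\sigma^2$ is fixed.

**Bounded spaces** ([5, Corollary 3.1]). If every $\mathcal X_i$ has diameter at most $L$, take $m_4=L^4$. Theorem B gives domination for all $\psi$ once $n\ge400L^4/\sigma^4$.

**Bayes risk** ([5, Theorem 5]). Suppose that $\theta$ is random and that the hypotheses of Theorem B hold conditionally on $\theta$, with a fixed $m_4$. For $n\ge400\kappa$, the conditional risk of $\delta$ is below $\sigma^2$ for every $\theta$. The Bayes risk is therefore below $\sigma^2$ for every prior. No independence, moment or growth assumption on the prior is needed.

**Asymptotics** ([5, Theorem 4]). Fix $m_4$, normalize $\sigma=1$, and let $n\to\infty$ with arbitrary shrinkage points. Theorem B gives $\limsup R(\delta)\le1$. Step 2 and (5) give $\|d(\delta,Y)\|\to0$. Since $\|d(X,Y)\|=1/\rho$, it follows that $R(\delta)\to1$ whenever $\Delta\to\infty$. Finally, (1) and (2) give the pointwise bound

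$$
d(Y,\theta)^2\le1+|r^2-D^2/\rho^2| .
$$

Both $r^2$ and $D^2/\rho^2$ tend to $1$ in $L^2$, by the variance bounds in Section 3. Together with $\|d(\delta,Y)\|\to0$, this shows that $P\big(d(\delta,\theta)^2>1+\varepsilon\big)\to0$ for every $\varepsilon>0$.
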